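# Simple Grammar Bisimilarity and Straight-Line Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple grammar is a deterministic pushdown automaton with one state and no $\varepsilon$-moves. Language equivalence of simple grammars is known to be in P. For bisimilarity, which also compares computations that can never empty the stack, the best previous algorithms take exponential time. We show that this problem is P-complete. The upper bound rests on a *basis theorem*: whenever two words are bisimilar, this has a polynomial-size proof in the form of a graph whose edges are labelled by straight-line programs, and the proof can be found in polynomial time. It follows that equivalence of monadic recursion schemes is P-complete. We also obtain polynomial-time equivalence tests for non-linear tree grammars with one parameter and for stateless real-time automata that accept by their top stack symbol.

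## 1 Introduction

Two deterministic machines can be compared by the words they accept or by everything they are able to do. The second comparison, bisimilarity, is the appropriate one for protocols, recursive types and program schemes, where a computation that never ends is still meaningful. For finite automata the same algorithms handle both. For machines with a stack, non-terminating computations have proved harder to deal with.

This paper concerns the *simple grammars* of Korenjak and Hopcroft [15]. Hirshfeld, Jerrum and Moller [9] gave a polynomial-time algorithm for their language equivalence. It also decides bisimilarity if the grammar is *normed*, that is, if the stack can always be emptied. Without this assumption, the best bound is due to Poças, Silva and Vasconcelos [22]. Their algorithm is polynomial in the grammar and its *valuation*, a parameter that can be exponential in the size of the grammar. Caucal [4] obtained a bound of the same kind in 1993 for the closely related stateless pushdown automata.

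Our main result is that bisimilarity of arbitrary simple grammars is in P, and hence P-complete. As a second result, we obtain the same classification for equivalence of monadic recursion schemes, shown decidable by Courcelle and Vuillemin [7].

In a normed grammar, words factor uniquely into primes, so it suffices to compare two compressed factorizations. This fails in general. Suppose that $U$ and $U'$ can never be removed from the stack, and take the rules
$$P\xrightarrow{a}\varepsilon,\qquad P\xrightarrow{b}U,\qquad Q\xrightarrow{a}U',\qquad Q\xrightarrow{b}\varepsilon .$$
Then $PU'$ and $QU$ are bisimilar, although neither of $P,Q$ is a factor of the other. A single comparison of compressed words can meet such coincidences at exponentially many positions.

Our approach follows the treatment of unary deterministic pushdown automata by Chistikov and Majumdar [5]. They describe an infinite computation by a prefix and a loop, store both as straight-line programs (SLPs), and decide equivalence without expanding them. We replace the prefix and the loop by a finite graph with SLP labels, whose branching vertices record the coincidences. Where they take the greatest common divisor of two loop lengths, we use a Euclid-like descent on this graph. Every failed attempt to complete the proof either makes one of polynomially many structural changes or shortens a label by a constant factor.

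**Related work.** Table 1 places the result among published bounds.

| | normed | unrestricted |
|---|---|---|
| Simple grammars | in P [9] | **P-complete**; previously in EXPTIME [22] |
| Grammars in Greibach normal form | in P [9] | EXPTIME-hard [14], in 2-EXPTIME [1, 10] |

*Table 1. Complexity of bisimilarity. The upper bound in bold is new.*

Several ingredients come from earlier work. Proofs that are checked by one move up to congruence are Caucal's self-bisimulations [3]. Compressed prime decompositions are from [9]. The alternative between a decomposition and an exceptional solution underlies [1, 6, 22]. In [22] it is resolved by backtracking, whereas we resolve it by a test of language equivalence.

Our operations on graphs resemble Stallings foldings [23], which Linton [17] carried out on compressed words for a fixed number of generators. Jeż [11] showed that compressed membership is in P for deterministic automata with compressed labels. We also need the position at which a run stops, so we prove a version that provides it (Lemma 3). The proof uses periodicity, as does earlier work of Lohrey and Mathissen [19].

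## 2 Preliminaries

**Simple grammars.** A *simple grammar* $G$ has a finite set $V$ of variables, a finite ordered set of actions, and rules $X\xrightarrow{a}\gamma$ with $X\in V$ and $\gamma\in V^*$. There is at most one rule for each pair $(X,a)$. The *size* of $G$ is $|V|$ plus the sum of $1+|\gamma|$ over all rules. A rule gives the moves $X\beta\xrightarrow{a}\gamma\beta$. We say that $X\beta$ *enables* $a$ and that $\gamma\beta$ is its *$a$-successor*. Moves extend to sequences of actions.

The relation $\sim_0$ holds between all words. We write $\alpha\sim_{k+1}\beta$ if $\alpha$ and $\beta$ enable the same actions and, for each such action, their successors are related by $\sim_k$. The words are *bisimilar*, $\alpha\sim\beta$, if $\alpha\sim_k\beta$ for all $k$.

We assume that every variable has a rule. To arrange this, add a fresh variable $D$ and a fresh action $d$, give every variable $X$ without rules (including $D$) the rule $X\xrightarrow{d}X$, and compare $\alpha D$ with $\beta D$.

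The *language* of $\alpha$ is $L(\alpha)=\{u:\alpha\xrightarrow{u}\varepsilon\}$. The word $\alpha$ is *normed* if $L(\alpha)\neq\emptyset$, and its *norm* $\|\alpha\|$ is then the length of a shortest member of $L(\alpha)$. Norms are additive. In a grammar of size $n$, the norms of normed variables are at most $2^n$ and are computable in polynomial time. We use the following standard facts.

- **(F1)** If $\alpha\sim_k\alpha'$ and $\beta\sim_k\beta'$, then $\alpha\beta\sim_k\alpha'\beta'$.
- **(F2)** If $\alpha$ is unnormed, then $\alpha\beta\sim\alpha$.
- **(F3)** If $\alpha$ is normed and $\alpha\beta\sim\alpha\beta'$, then $\beta\sim\beta'$.
- **(F4)** If $\delta\ne\varepsilon$, $\beta\sim\delta\beta$ and $\beta'\sim\delta\beta'$, then $\beta\sim\beta'$.
- **(F5)** If $\alpha\sim\beta$, then $L(\alpha)=L(\beta)$.

Fact (F1) follows by induction on $k$, and (F2) holds because $\beta$ is never reached. For (F3), read a word of $L(\alpha)$ on both sides. For (F4), note that $\beta\sim\delta^k\beta\sim_k\delta^k\beta'\sim\beta'$. Fact (F5) holds because $\varepsilon$ is the only word without moves.

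**Decision problems.** The problem Simple-Bisimilarity asks, given $G$ and $\alpha,\beta\in V^*$, whether $\alpha\sim\beta$. Throughout, $n$ is the size of $G$ plus $|\alpha|+|\beta|$. We use the theorem of [9] that $L(\alpha)=L(\beta)$ is decidable in polynomial time for simple grammars. The lower bound for our problem is routine.

**Proposition 1.** *Simple-Bisimilarity is P-hard under logarithmic-space reductions.*

*Proof.* Emptiness of context-free grammars is P-hard [12]. Given a grammar with axiom $S$, erase its terminals and label each production with an action of its own. Add variables $U_1,U_2$ with rules $U_i\xrightarrow{a_i}U_i$, where $a_1,a_2$ are fresh. Then $SU_1\sim SU_2$ iff $S$ is unnormed, that is, iff the original language is empty. ∎

**Straight-line programs.** An *SLP* is an acyclic context-free grammar with one production per nonterminal, so each nonterminal generates a single word. Positions start at $0$, and $w[i..j)$ is the factor $w[i]\cdots w[j-1]$. A *composition system* is an SLP whose right-hand sides may also contain factors $A[i..j)$ of nonterminals, with $i,j$ in binary. We use four known results; see [18] for a survey.

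- **(S1)** A composition system can be converted into an equivalent SLP in polynomial time [8].
- **(S2)** For words given by SLPs, lengths, individual letters, equality, longest common prefixes and the leftmost occurrence of one word in another are computable in polynomial time [9, 13, 16, 21].
- **(S3)** The starting positions of the occurrences of a word $v$ in a word $w$ that cover a given position form an arithmetic progression [13, 16].
- **(S4)** Every primitive word has an unbordered cyclic shift, namely its lexicographically least one [20].

Here a nonempty word is *primitive* if it is not a power of a shorter word. It is *unbordered* if no nonempty proper prefix is also a suffix.

For each normed variable $X$, select the rule $X\xrightarrow{a}\gamma$ with $\|\gamma\|=\|X\|-1$ whose action is least. The selected rules give every normed word $\alpha$ a single computation. It reads $\mathrm{can}(\alpha)$, the lexicographically least shortest word of $L(\alpha)$, and the selected rules form an SLP for this word. Note that $\mathrm{can}(\alpha\beta)=\mathrm{can}(\alpha)\,\mathrm{can}(\beta)$.

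For $0\le i\le\|X\|$, let $X{\downarrow}i$ be the word reached from $X$ after $i$ moves of this computation. It is found in polynomial time by descending in the SLP. For $i\geq1$ it is a concatenation of suffixes of the right-hand sides of distinct rules, so its length is at most $n$.

## 3 Compressed bases and the basis theorem

Add to $G$ a variable $\bot$ with the single rule $\bot\xrightarrow{\#}\bot$, where $\#$ is a fresh action. For $\sigma\in V^*$, the word $\sigma\bot$ enables $\#$ iff $\sigma=\varepsilon$. Induction on $k$ therefore gives:

- **(F6)** For $\sigma,\tau\in V^*$, we have $\sigma\sim_k\tau$ iff $\sigma\bot\sim_k\tau\bot$.

We shall also add *auxiliary variables*. An auxiliary variable $s$ is *defined by* a word $Px$, where $P\in V$ is normed and $x$ is an unnormed word over the variables already present. It has the rule $s\xrightarrow{a}\gamma x$ for each rule $P\xrightarrow{a}\gamma$. Thus $s$ is unnormed and $s\sim Px$. The extended grammar is simple, and old words behave as before. We call its unnormed variables *vertices*.

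Fix a linear order $<$ on the normed variables in which smaller norms come first.

**Definition 1.** A *basis* consists of a list of auxiliary variables and the following data.

1. *Productions* $Q\to\eta$, at most one for each normed variable $Q$. Here $\eta$ is a word of normed variables smaller than $Q$, and $\|\eta\|=\|Q\|$. The normed variables without a production are the *primes*; they form the set $\Pi$.
2. An idempotent map $\mathrm{rep}$ on vertices. Its values are the *representatives*.
3. *Edges* $(t,w,t')$, where the source $t$ and the target $t'$ are representatives and the label $w$ is in $\Pi^+$. Distinct edges with the same source begin with distinct primes.

The *equations* of the basis are the pairs $(Q\bot,\eta\bot)$ for its productions, $(t,\mathrm{rep}(t))$ for its vertices, and $(t,wt')$ for its edges.

Labels and defining words are stored in a composition system, and the *size* of a basis refers to this representation.

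A *term* is a word $ut$ with $u\in\Pi^*$ and $t$ a representative. The *body* of an edge $e=(t,w,t')$ is the term $wt'$, and its *length* is $|e|=|w|$. This edge *rewrites* any term $uwt'$ to $ut$. A term is *irreducible* if no edge rewrites it.

A basis is *reduced* if the body of an edge is never a suffix of the body of another edge. In a reduced basis, at most one edge rewrites any given term, and a term that is a proper suffix of a body is irreducible.

Given a reduced basis, the *normal form* $\mathrm{nf}(x)$ of an unnormed word $x$ is obtained as follows. Delete everything after the first vertex of $x$ and replace that vertex by its representative. Expand the preceding variables into primes using the productions. Then rewrite the resulting term until it is irreducible.

**Definition 2.** A reduced basis is *closed* if the two sides of each equation enable the same actions and, for each such action, their successors have the same normal form. It *proves* $(\alpha,\beta)$ if, in addition, $\mathrm{nf}(\alpha\bot)=\mathrm{nf}(\beta\bot)$.

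**Theorem 1 (basis theorem).** *Let $G$ be a simple grammar and let $\alpha,\beta\in V^*$.*

1. *If some basis proves $(\alpha,\beta)$, then $\alpha\sim\beta$.*
2. *If $\alpha\sim\beta$, then some basis of size polynomial in $n$ proves $(\alpha,\beta)$.*

*Moreover, a polynomial-time algorithm either finds such a basis or correctly reports that $\alpha\not\sim\beta$.*

*Proof idea.* The work lies in part 2. The algorithm supposes that $\alpha\sim\beta$ and records only consequences of this supposition. When it meets a pair $Px\sim Qy$ with distinct primes $P,Q$, there are two possibilities. Either one prime is a factor of the other, which yields a production, or all such pairs lie in a single bisimilarity class, which is recorded as a vertex. The graph therefore stays small.

If the basis is not closed, a failed test yields a structural change or shows that a position inside an edge is bisimilar to a vertex. In the latter case the edge can be cut there. A cut close to the end would gain too little, so we examine the short remaining piece instead. Its length is less than half that of the word examined before, and so a substantial change is found quickly. ∎

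Section 5 contains the full proof.

## 4 Decision problems

### 4.1 Bisimilarity

**Theorem 2.** *Simple-Bisimilarity is P-complete.*

*Proof.* Theorem 1 gives the upper bound and Proposition 1 the lower bound. ∎

### 4.2 Monadic recursion schemes

A *monadic recursion scheme* has one equation $F(x)=T_F$ for each of finitely many unary nonterminals $F$. The finite expression $T_F$ is built from nonterminals, terminal symbols of arbitrary rank, and $x$, which may occur any number of times. Unfolding the equations assigns to $F$ a finite or infinite tree. Positions at which unfolding never produces a terminal or $x$ carry a special constant $\Omega$. Two nonterminals are *equivalent* if their trees are equal.

**Theorem 3.** *Equivalence of monadic recursion schemes is P-complete.*

*Proof.* We use the classical correspondence between schemes and grammars. By naming subexpressions, bring each equation into one of the forms
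$$F(x)=x,\qquad F(x)=H(K(x)),\qquad F(x)=f(F_1(x),\dots,F_r(x)).$$
Compute the least set $I$ that contains the nonterminals of the first form and contains $F$ whenever $F(x)=H(K(x))$ with $H,K\in I$. Its members denote $x$. Read words of nonterminals as compositions, and erase members of $I$ from all words below.

For each $F\notin I$, start with the word $F$. While its first letter has an equation of the second form, replace that letter by the corresponding word $HK$. The word never becomes empty. If a first letter repeats, then $F$ denotes $\Omega$. Otherwise, after linearly many steps, we reach a word $Hw$ with $H(x)=f(H_1(x),\dots,H_r(x))$.

If $r\ge1$, give $F$ the rules $F\xrightarrow{(f,i)}H_iw$ for $1\le i\le r$. If $F$ denotes a constant $f$, possibly $\Omega$, give it the rule $F\xrightarrow{(f,0)}F$. In the resulting simple grammar, a word denotes $x$ iff it is empty. The actions it enables identify the root of its tree, and for $i\ge1$ its $(f,i)$-successor denotes the $i$th subtree. Hence two words are bisimilar iff their trees are equal, and Theorem 2 applies.

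For hardness, turn a variable with rules $X\xrightarrow{a_i}\gamma_i$, where $a_1<\dots<a_r$, into the equation $X(x)=f_{a_1,\dots,a_r}(\gamma_1(x),\dots,\gamma_r(x))$. Bisimilarity again coincides with equality of trees, so Proposition 1 applies. ∎

## 5 Proof of Theorem 1

### 5.1 From closed bases to bisimilarity

**Lemma 1.** *If all equations of a reduced basis lie in $\sim_k$, then $x\sim_k\mathrm{nf}(x)$ for every unnormed word $x$.*

*Proof.* Deleting the part after the first vertex is justified by (F2). By (F6), every production $Q\to\eta$ satisfies $Q\sim_k\eta$. Each remaining step therefore replaces a factor by a $\sim_k$-equivalent one, and (F1) applies. ∎

Now take a closed basis. Its equations lie in $\sim_0$. If they lie in $\sim_k$, then by Lemma 1 corresponding successors of their two sides are related by $\sim_k$, so the equations lie in $\sim_{k+1}$. Hence they all lie in $\sim$, and words with equal normal forms are bisimilar. Together with (F6), this proves part 1.

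### 5.2 Equations with different first variables

Let $P<Q$ be normed variables and put $\gamma_{PQ}=Q{\downarrow}\|P\|$. Say that $P$ *divides* $Q$ if
$$L(Q)=L(P\gamma_{PQ}).$$
This condition concerns only languages, so it is decidable in polynomial time [9].

**Lemma 2.** *Let $P<Q$ be normed variables, and suppose that $Px\sim Qy$.*

1. *If $P$ divides $Q$, then $Q\sim P\gamma_{PQ}$.*
2. *If $P$ does not divide $Q$ and $Px'\sim Qy'$, then $Qy\sim Qy'$.*

*Proof.* Let $u=\mathrm{can}(P)$. Since $Px\xrightarrow{u}x$, the word $Qy$ can also read $u$. As $|u|\le\|Q\|$, we have $Q\xrightarrow{u}\delta$ for a word $\delta$ that depends only on $P$ and $Q$. Then $x\sim\delta y$, and therefore
$$P\delta y\sim Qy. \tag{1}$$

For part 1, equality of the languages shows that $\mathrm{can}(Q)$ begins with $u$, so $\delta=\gamma_{PQ}$. Consider all pairs $(\sigma,\tau)$ with $L(\sigma)=L(\tau)$ and $\sigma y\sim\tau y$. By the first condition, both words are empty or both are nonempty. By the second, they then enable the same actions. Determinism implies that corresponding successors satisfy both conditions again. So all these pairs are bisimilar, and by (1) they include $(P\delta,Q)$.

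For part 2, note first that $P\delta\not\sim Q$. Otherwise (F5) would give $L(Q)=L(P\delta)$, so that $\mathrm{can}(Q)$ would begin with $u$, we would have $\delta=\gamma_{PQ}$, and $P$ would divide $Q$.

Hence some sequence of actions leads from $P\delta$ and $Q$ to words $\sigma$ and $\tau$ that enable different actions. By (1), $\sigma y\sim\tau y$. This is possible only if one of $\sigma,\tau$ is empty and the other is a nonempty word $\zeta$. Thus $y\sim\zeta y$. The word $\zeta$ was chosen independently of $x$ and $y$, so also $y'\sim\zeta y'$. Now (F4) gives $y\sim y'$, and (F1) completes the proof. ∎

### 5.3 From bisimilarity to closed bases

**Runs on compressed words.** Consider any finite directed graph whose edges are labelled by nonempty words. The *run* from a vertex $t$ on a word $w$ repeatedly takes an edge that leaves the current vertex and whose label is a prefix of the unread part of $w$. It prefers shorter labels and breaks ties by a fixed order. It stops when no edge applies. Its *transcript* is the sequence of edges taken.

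**Lemma 3.** *If $w$ and all labels are given by SLPs, then an SLP for the transcript, the last vertex of the run and the number of letters read are computable in polynomial time.*

The proof is deferred to Subsection 5.4. By reversing all edges and words, we can also use Lemma 3 to rewrite a term with any set of edges for as long as possible. In particular, normal forms are computable in polynomial time.

**Invariant and updates.** Call a pair of words *forced* if the supposition $\alpha\sim\beta$ implies that they are bisimilar. The algorithm maintains a basis with the following invariant:

> Every equation of the basis is forced.

Initially there are no productions, auxiliary variables or edges, and $\mathrm{rep}$ is the identity. The algorithm works in rounds. A round ends as soon as it returns an answer or performs one of these *updates*.

- **(U1)** Add a production for a prime. Discard all auxiliary variables and edges, and reset $\mathrm{rep}$ to the identity.
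- **(U2)** Add an auxiliary variable, as a new representative, with two outgoing edges beginning with distinct primes $P$ and $Q$. This is done only if no vertex yet has outgoing edges beginning with both.
- **(U3)** Add an edge whose source has no edge beginning with the same prime.
- **(U4)** *Merge* distinct representatives $t,t'$: replace $t'$ by $t$ in all edges and all values of $\mathrm{rep}$. Whenever two edges leaving $t$ now begin with the same prime, delete one of them.
- **(U5)** *Cut* an edge $(t,w,t')$: replace it by $(t,c,s)$, where $c$ is a nonempty prefix of $w$ and $|c|\le\frac23|w|$.

A replacement as in (U5) with $\frac23|w|<|c|<|w|$ is called a *trim*. A trim does not end the round.

We need one subroutine, $\mathrm{Meet}(p,q)$. Its input is a forced pair of terms such that $p$ begins with a prime $P$ and $q$ does not begin with $P$. It either performs an update or returns a representative $s$ such that $(s,p)$ is forced. It executes the first applicable case.

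1. If $q$ is a vertex, return $q$. In the other cases, let $Q$ be the first prime of $q$.
2. If the smaller of $P,Q$ divides the larger, add the production given by Lemma 2(1), by (U1).
3. If some vertex $s$ has outgoing edges beginning with $P$ and with $Q$, return $s$.
4. Otherwise add an auxiliary variable defined by $p$, with two outgoing edges whose bodies are $p$ and $q$, by (U2).

In case 2, say with $P<Q$, the production $Q\to P\gamma_{PQ}$ meets Definition 1, because $\|\gamma_{PQ}\|=\|Q\|-\|P\|<\|Q\|$. In case 3, the bodies of the two edges form a forced pair, so $(s,p)$ is forced by Lemma 2(2). Cases 2 and 4 preserve the invariant.

**Description of a round.** A round has three stages: reduction, testing and descent.

*Reduction.* While the basis is not reduced, execute the first applicable step.

- **(R1)** If two distinct edges have the same body, merge their sources. These are distinct, because the edges begin with the same prime.
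- **(R2)** If the body of an edge $f$ is a proper suffix of the body of an edge $e$, and $|f|\ge|e|/3$, rewrite the body of $e$ once with $f$. This is a cut.
- **(R3)** Choose a shortest edge $e=(t,w,t')$ among those whose body can be rewritten by another edge. Rewrite $wt'$ with the edges other than $e$ for as long as possible, obtaining a term $cs$. If $c\ne\varepsilon$, replace $e$ by $(t,c,s)$, which is a cut or a trim. If $c=\varepsilon$, merge $s$ and $t$.

In the last case $s\ne t$, because the last edge used leaves $s$, begins with the same prime as $e$, and differs from $e$. All three steps preserve the invariant, by (F1).

*Claim 1.* No edge is trimmed twice in one round.

*Proof.* Suppose (R3) trims an edge $e$ of length $\ell$, and the next step is again (R3), choosing an edge $g$. Then $g\ne e$, since no other edge rewrites the new body of $e$.

If another edge could rewrite the body of $g$ before the trim, then $|g|\ge\ell$ by the choice of $e$. Otherwise the new body of $e$ is a suffix of the body of $g$. As (R1) and (R2) do not apply, we get $|g|>3\cdot\frac23\ell>\ell$.

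So the lengths of the chosen edges never decrease. A trimmed edge is shorter than it was when chosen, and therefore is not chosen again. ∎

*Testing.* The basis is now reduced. If the two sides of an equation enable different actions, report that $\alpha\not\sim\beta$. This is correct by the invariant.

Otherwise compute the normal forms for the pair $(\alpha\bot,\beta\bot)$ and for all pairs of corresponding successors of the equations. If they agree in every pair, the basis proves $(\alpha,\beta)$, and we return it. If not, we obtain distinct irreducible terms $p,q$. All the tested pairs are forced, so $(p,q)$ is forced by Lemma 1.

*Descent.* A *conflict* is a forced pair $(s,wt)$ in which $s$ is a representative, $wt$ is an irreducible term and $w\ne\varepsilon$. Its *length* is $|w|$.

Remove from $p$ and $q$ their longest common prefix in $\Pi^*$. They remain distinct and irreducible, and the pair remains forced by (F3). If both are vertices, merge them. Otherwise assume by symmetry that $p$ begins with a prime, and call $\mathrm{Meet}(p,q)$. Unless this ends the round, it returns a vertex $s$, and $(s,p)$ is a conflict.

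*Claim 2.* Given a conflict in a reduced basis, we can in polynomial time either perform an update that preserves the invariant, or find a conflict of less than half the length without changing the basis.

*Proof.* Let the conflict be $(s,wt)$. Compute the run from $s$ on $w$ in the graph of the basis. Suppose that it reads $u$ and stops at $s_1$, and write $w=uw_1$. The pair $(s,us_1)$ is forced by the invariant and (F1). Hence $(s_1,w_1t)$ is forced by (F3). There are three cases.

First, suppose $w_1=\varepsilon$. The run then has at least one edge. If $s_1=t$, the body of its last edge would be a suffix of the irreducible term $wt$. So $s_1\ne t$, and we merge these two vertices.

Second, suppose no edge leaving $s_1$ begins with the first prime of $w_1$. Then we add the edge $(s_1,w_1,t)$ by (U3).

Third, suppose there is such an edge, $e=(s_1,v,t_1)$. Let $c$ be the longest common prefix of $v$ and $w_1$, and write $v=cv'$ and $w_1=cw'$. Then $c\neq\varepsilon$, and $v'\ne\varepsilon$ because the run has stopped. The pair $(v't_1,w't)$ is forced by (F3), and we call $\mathrm{Meet}$ on it. Unless this performs an update, it returns a vertex $s'$ such that $(s',v't_1)$ is forced. Then $(s_1,cs')$ is forced as well.

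If $|c|\le\frac23|v|$, we cut $e$ to $(s_1,c,s')$. Otherwise
$$|v'|<|c|/2\le|w|/2 .$$
The term $v't_1$ is a proper suffix of a body and so is irreducible. Hence $(s',v't_1)$ is the required conflict. ∎

The descent applies Claim 2 until an update occurs. The number of applications is logarithmic in the length of the first conflict.

**Running time.** The following bounds hold whether or not $\alpha\sim\beta$.

*Claim 3.* There are $O(n^5)$ rounds. Throughout, labels have length $2^{O(n)}$ and the basis has polynomial size.

*Proof.* Update (U1) occurs at most $n$ times. Consider a maximal sequence of rounds without it.

The set of primes that begin edges leaving a representative never shrinks, and a merge takes the union of two such sets. So (U2) occurs at most once for each pair of primes, and there are $O(n^2)$ vertices. It follows that there are $O(n^2)$ merges and that $O(n^3)$ edges are ever created.

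Cuts and trims replace a label by a prefix, and the defining word of an auxiliary variable is the body of an edge at its creation. A new label is a suffix either of an existing label or of the $\Pi^*$-part of a normal form computed during testing. Consequently every new label is a factor of a word $\bar\sigma v$. Here $\bar\sigma$ is the expansion into primes of a normed word $\sigma\in V^*$ of length at most $2n$, and $v$ is empty or a factor of a label created earlier.

Each creation therefore adds $O(n)$ symbols and a constant number of positions to the composition system. Expansion preserves norms, so $|\bar\sigma|\le 2n\cdot2^n$. Thus each creation raises the maximum length of the labels created so far by at most $2n\cdot2^n$. All labels have length $2^{O(n)}$, and positions have $O(n)$ bits.

Each edge can therefore be cut only $O(n)$ times. This gives $O(n^4)$ rounds in the sequence and $O(n^5)$ in total. ∎

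By Claims 1–3, each round makes polynomially many calls to (S1), (S2), Lemma 3 and the divisibility test. The SLPs produced inside these calls are discarded once the required positions and vertices are known, so their sizes do not accumulate.

The algorithm thus stops in polynomial time. It either correctly reports $\alpha\not\sim\beta$ or returns a basis that proves $(\alpha,\beta)$. This establishes Theorem 1, subject to Lemma 3.

### 5.4 Details: proof of Lemma 3

**Notation.** The case $w=\varepsilon$ is trivial. Otherwise assume that the SLP for $w$ is in Chomsky normal form with $h$ nonterminals, and identify each nonterminal with its word. Let $m$ be the number of edges. An *occurrence* of an edge is an occurrence of its label. The *weight* of a sequence of edges is the total length of their labels.

Because runs prefer shorter labels, the choice of an edge depends only on the current vertex and on the letters which that edge reads. This gives the following property.

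- **(L)** If two words have a common prefix of length $\ell$, then the transcripts of the runs on them from the same vertex have the same longest prefix of weight at most $\ell$.

A *configuration* in a nonterminal $A$ is a pair $(i,t)$ with $0\le i\le|A|$ and $t$ a vertex. The run from it is the run from $t$ on $A[i..|A|)$.

**Computing transcripts.** We define a procedure $\mathrm{Run}(A,i,t)$ that returns the transcript of this run. We write $\mathrm{Mem}$ for a call to $\mathrm{Run}$ whose result is stored and reused whenever the same arguments occur again.

If no edge applies at $(i,t)$, return the empty sequence. Otherwise, if $A$ is a single letter, return the edge chosen. In the remaining case let $A\to BC$ and proceed as follows.

1. If $i\ge|B|$, return $\mathrm{Run}(C,i-|B|,t)$.
2. Compute $\rho_1=\mathrm{Run}(B,i,t)$, ending in a configuration $(j,t_1)$. If no edge applies at $(j,t_1)$ in $A$, return $\rho_1$. Otherwise let $e$ be the edge chosen there, and let $t_e$ be its target. This occurrence of $e$ covers position $|B|$, that is, $j\le|B|<j+|e|$.
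3. Let $J$ be the set of starting positions of the occurrences of $e$ in $A$ that cover position $|B|$. Compute $j_0=\min J$ and
$$\rho_0=e\cdot\mathrm{Mem}(C,\,j_0+|e|-|B|,\,t_e).$$
If $j=j_0$, return $\rho_1\rho_0$.
4. Let $\ell$ be the length of the longest common prefix of $A[j_0..|A|)$ and $A[j..|A|)$. Let $\rho_2$ be the longest prefix of $\rho_0$ of weight at most $\ell$. Following $\rho_2$ from $(j,t_1)$ leads to a configuration $(j',t_2)$.
5. If no edge applies at $(j',t_2)$ in $A$, return $\rho_1\rho_2$. Otherwise return $\rho_1\rho_2\cdot\mathrm{Mem}(C,j'-|B|,t_2)$.

Correctness follows by induction on $A$ and three uses of (L). The sequence $\rho_1$ is a prefix of the required transcript. The sequence $\rho_0$ is the transcript from $(j_0,t_1)$. Finally, $\rho_2$ is the longest prefix of weight at most $\ell$ of the transcript from $(j,t_1)$. Since $\ell\ge|e|$, we have $j'>|B|$, so the call in step 5 is well defined.

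**Counting stored calls.** The set $J$ may be exponentially large. Nevertheless, few configurations reach the call in step 5.

*Claim 4.* For fixed $A$ and $e$, at most $3m$ different configurations $(j',t_2)$ cause a call to $\mathrm{Mem}$ in step 5.

*Proof.* The vertex $t_1$ is the source of $e$, so $(j',t_2)$ is determined by $j\in J\setminus\{j_0\}$. We may therefore assume $|J|\ge3$. By (S3), $J$ is an arithmetic progression. Let $\pi$ be its difference. Three occurrences cover a common position, so $2\pi<|e|$.

The part of $A$ covered by the occurrences in $J$ has period $\pi$. The word $A[j_0..j_0+\pi)$ is primitive, because a shorter root would give an element of $J$ strictly between $j_0$ and $j_0+\pi$.

Let $z\le|A|$ be largest such that $A[j_0..z)$ has period $\pi$. Then $j+|e|\le z$ for all $j\in J$, and in particular $z-j_0>4\pi$. Also, either $z=|A|$ or $A[z]\ne A[z-\pi]$. In step 4, the difference $j-j_0$ is a positive multiple of $\pi$, and hence $\ell=z-j$. So $(j',t_2)$ is the last configuration with position at most $z$ in the run from $(j,t_1)$. It causes a call only if this run continues beyond $z$.

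By (S4), choose $\lambda$ with $z-2\pi<\lambda\le z-\pi$ such that the word
$$y=A[\lambda..\lambda+\pi)=A[\lambda-\pi..\lambda)$$
is unbordered. Every $j\in J$ satisfies $j\le z-|e|<\lambda$. So a run from $(j,t_1)$ that continues beyond $z$ takes some edge $f$ at a position $k$ with
$$j_0\le k\le\lambda<k+|f|. \tag{2}$$
The pair $(f,k)$ determines the rest of the run, and hence $(j',t_2)$. It suffices to show that each edge $f$ has at most three occurrences satisfying (2).

Consider two such occurrences, at $k$ and $k+d$ with $d>0$. They overlap, so their union has period $d$. It contains the interval $[\lambda-d,\lambda+d)$, which gives
$$A[\lambda-d..\lambda)=A[\lambda..\lambda+d).$$
If $d<\pi$, this word is both a proper suffix and a proper prefix of $y$, which is impossible. Hence $d\ge\pi$. Since $z-\lambda<2\pi$, at most two occurrences satisfying (2) have $k+|f|\le z$.

Now consider an occurrence with $k+|f|>z$. As $j_0\le k\le z-\pi$ and $A[z]\neq A[z-\pi]$, the longest prefix of the label of $f$ with period $\pi$ has length exactly $z-k$. This determines $k$, so there is at most one such occurrence. ∎

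Step 3 contributes one stored call for each pair $(A,e)$. Together with Claim 4, this shows that $\mathrm{Mem}$ receives at most $hm(3m+1)$ different arguments. Apart from calls to $\mathrm{Mem}$, an execution of $\mathrm{Run}$ makes at most one recursive call, on a lower nonterminal. Hence there are $O(h^2m^2)$ executions in total.

We keep all transcripts in one composition system over the alphabet of edges. Each execution adds a constant number of productions. By (S1) and (S2), we can find the chosen edges and the numbers $j_0$ and $\ell$ in polynomial time. Weights of transcripts, and prefixes of bounded weight, are found by converting to an SLP, computing the weights of its nonterminals and descending in it. The weight and the last edge of the final transcript give the number of letters read and the last vertex. This completes the proofs of Lemma 3 and Theorem 1. ∎

## 6 Corollaries and discussion

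**Stateless automata.** Equip a simple grammar with a set of accepting variables. Say that $\alpha$ *accepts* $u$ if reading $u$ from $\alpha$ leads to a word that begins with an accepting variable. These are the stateless automata with acceptance on stack letters considered in [4], restricted to have no $\varepsilon$-moves.

**Proposition 2.** *Whether two words of such an automaton accept the same language is decidable in polynomial time.*

*Proof.* Call a word *live* if it accepts something. Then $X\beta$ is live iff $X$ is live, or $X$ is normed and $\beta$ is live. The live variables are computable in polynomial time as a least fixed point.

Annotate each occurrence of a variable with a bit that says whether the word after it is live. In a rule, the bit on the left determines all bits on the right, and also whether the resulting word is live. Delete the annotated rules that lead to words that are not live. Give each accepting variable a loop on one common fresh action.

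A correctly annotated word now enables an old action $a$ iff it accepts a word beginning with $a$. It enables the fresh action iff it accepts $\varepsilon$. So two such words are bisimilar iff they accept the same language, and Theorem 2 applies. ∎

**Compressed trees and session types.** Acyclic monadic schemes are non-linear straight-line tree grammars with one parameter, and their trees can have doubly exponential size. Theorem 3 decides equality of these trees in polynomial time. With arbitrarily many parameters, the problem is known to be in PSPACE [2].

Context-free session types [24] give another application. The polynomial bound in [22] relies on a translation of types into simple grammars of small valuation. By Theorem 2, any polynomial-time translation suffices. This matters when definitions are shared, since equations such as $T_{i+1}=T_i;T_i$ produce exponential norms.

**Unary automata and further control states.** The translation theorem of [5] represents the language of a unary deterministic pushdown automaton by a sequence $uv^\omega$, with $u$ and $v$ given by SLPs. Such a sequence is the tree of a monadic scheme whose terminals are unary. After that translation, the equivalence problem solved in [5] is the non-branching case of Theorem 3.

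Our argument does not extend as it stands to pushdown automata with several states, or to schemes with several parameters. There, an equation between two nonterminals can fix some arguments and leave others free, so the two cases of Lemma 2 are no longer exhaustive. We do not know whether schemes with two parameters admit a polynomial-time equivalence test.
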